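\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Heat kernels vanishing almost everywhere]{On supercritical fractional diffusion with a heat kernel vanishing almost everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Non-local operators, heat kernel estimates, critical drift, singular measures}

\begin{abstract}
We show that a drift in the critical H\"older space can make the heat kernel of the fractional diffusion equation of order $\alpha<1$ vanish at almost every point, for all $t>0$, to any order less than $\alpha$. The order $\alpha$ is never reached, even at one point. This follows from a two-sided heat kernel bound, valid for every drift in the critical space, and a comparison with the Hardy-type drift. We also show that a square Dini condition on the drift is the sharp threshold for the heat kernel to be a function.
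\end{abstract}

\maketitle

\section{Introduction and main results}

\textbf{1.~}We are interested in the heat kernel of the equation
\begin{equation}
\label{eq}
\partial_t u+(-\Delta)^{\frac{\alpha}{2}}u-b\cdot\nabla u=0\quad\text{in }\R^d,\qquad 0<\alpha\le 1.
\end{equation}
The Borel vector field $b$ is only assumed to have a finite scaling-critical seminorm,
\[
K:=\sup_{x\ne y}\frac{|b(x)-b(y)|}{|x-y|^{1-\alpha}}\quad(\alpha<1),\qquad K:=\sup_x|b(x)|\quad(\alpha=1).
\]

Solutions of \eqref{eq} with such drifts are H\"older continuous, see Constantin-Wu \cite{CW} for ${\rm div\,}b=0$ and Silvestre \cite{S} in general. For divergence-free $b$, an upper heat kernel bound is due to Maekawa-Miura \cite{MM}. When the H\"older exponent of $b$ exceeds $1-\alpha$, Menozzi-Zhang \cite{MZ} showed that the heat kernel is comparable to the stable one, shifted by the flow of $b$.

Kinzebulatov-Madou-Sem\"enov \cite{KMS} discovered that this fails at the critical exponent. They took $d\ge3$ and a bounded drift, regular away from the origin and equal to $\kappa|x|^{-\alpha}x$, $\kappa>0$, in the unit ball. For its heat kernel they proved
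\begin{equation}
\label{kms}
p_t(x,y)\le Ct^{-\frac d\alpha}\bigl[1\wedge t^{-\frac1\alpha}|y|\bigr]^{\beta_\kappa},\qquad 0<t\le1.
\end{equation}
Here $\kappa\mapsto\beta_\kappa$ is the inverse of
\[
\mathsf k(\beta):=2^{\alpha-2}\beta\,\frac{\Gamma(\frac{d+\beta}2)\,\Gamma(\frac{\alpha-\beta}2)}{\Gamma(\frac{d+2+\beta-\alpha}2)\,\Gamma(1-\frac\beta2)},
\]
an increasing bijection from $]-d,\alpha[$ onto $\R$ (see Section \ref{sec_lem}). Thus the heat kernel can vanish at \emph{one} point, to any order less than $\alpha$. Two-sided bounds for this Hardy-type drift are known in the range $1<\alpha<2$ \cite{KS,KSS}. For $\alpha\le1$ they were left open in \cite{KMS}, see also the discussion in \cite{BDM}.

We determine how fast, and on how large a set, the heat kernel of an arbitrary critical drift can vanish. The kernel need not be a function, so we understand it as the transition function $P_t(x,dy)$ of a \emph{Markov solution} of
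\[
dX_t=b(X_t)dt+dZ_t .
\]
By this we mean a conservative time-homogeneous strong Markov process $(X_t,\mathbb P_x)_{x\in\X}$ with c\`adl\`ag paths, on a Borel set $\X\subset\R^d$ of full Lebesgue measure, with the following property. Under each $\mathbb P_x$, the process $Z_t:=X_t-x-\int_0^tb(X_s)ds$ is, in the filtration of $X$, a L\'evy process generated by $-(-\Delta)^{\frac\alpha2}$.

If $b$ is continuous, a Markov solution on $\X=\R^d$ exists by the Markov selection theorem \cite{K}. It is unique if $\alpha<1$, $b$ is bounded and $K$ is small \cite{Z}. The semigroup of \cite{KMS} comes from a Markov solution, see Appendix \ref{app}. We do not use uniqueness: every result below holds for \emph{every} Markov solution.

\begin{theorem}
\label{thm1}
Let $d\ge2$ and $0<\beta<\alpha<1$. There exists a bounded $b\in C^{0,1-\alpha}$ such that, for Lebesgue almost every $y\in\R^d$,
\[
\lim_{r\downarrow0}\frac{P_t(x,B(y,r))}{r^{d+\beta}}=0\qquad\text{for all }t>0,\ x\in\X .
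\]
In particular, all the measures $P_t(x,\cdot)$, $t>0$, are singular.
\end{theorem}

The next theorem shows, among other things, that the range of $\beta$ is optimal. A \emph{characteristic} is a solution $\gamma:\R\to\R^d$ of $\dot\gamma=b(\gamma)$ if $\alpha<1$, and a constant curve if $\alpha=1$. We write $\theta_tx:=\gamma(t)$, where $\gamma$ is any characteristic with $\gamma(0)=x$; the choice will not matter. Put
\[
\rho(z):=(1+|z|)^{-d-\alpha},\qquad \rho_t(z):=t^{-\frac d\alpha}\rho(t^{-\frac1\alpha}z)\approx e^{-t(-\Delta)^{\frac\alpha2}}(0,z).
\]

\begin{theorem}
\label{thm2}
Let $d\ge1$, $0<\alpha\le1$ and $K<\infty$. The constants in {\rm(i)} and {\rm(ii)} depend only on $d$, $\alpha$, $K$.

{\rm(i)} Up to a factor, there is exactly one non-zero Radon measure $\mu$ on $\R^d$, carried by $\X$, such that $\mu P_t=\mu$ for all $t>0$. For all $t>0$ and $x\in\X$,
\begin{equation}
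\label{two}
P_t(x,dy)\approx\rho_t(y-\theta_tx)\,\frac{t^{\frac d\alpha}\,\mu(dy)}{\mu(B(y,t^{\frac1\alpha}))}.
\end{equation}

{\rm(ii)} For all $y\in\R^d$ and $0<r\le R$,
\[
c\Bigl(\frac rR\Bigr)^{d+\beta_K}\le\frac{\mu(B(y,r))}{\mu(B(y,R))}\le C\Bigl(\frac rR\Bigr)^{d+\beta_{-K}}.
\]
Hence the order of vanishing of the heat kernel at any point is at most $\beta_K<\alpha$.

{\rm(iii)} If $\kappa_1|x|^{2-\alpha}\le b(x)\cdot x\le\kappa_2|x|^{2-\alpha}$ in $B(0,1)$, then, with constants depending also on $\kappa_1$, $\kappa_2$,
\[
c\,r^{d+\beta_{\kappa_2}}\le\frac{\mu(B(0,r))}{\mu(B(0,1))}\le Cr^{d+\beta_{\kappa_1}},\qquad 0<r\le1.
\]
\end{theorem}

By (iii), the Hardy-type drift is extremal among all drifts with a given bound on the radial component. For that drift, Theorem \ref{thm2} turns \eqref{kms} into a two-sided bound.

\begin{corollary}
\label{cor}
Let $b$ be bounded, Lipschitz on $\{|x|\ge\frac12\}$ and equal to $\kappa|x|^{-\alpha}x$, $\kappa\in\R$, in $B(0,1)$. Then, with constants depending on $b$,
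\[
P_t(x,dy)\approx\rho_t(y-\theta_tx)\bigl[1\wedge t^{-\frac1\alpha}|y|\bigr]^{\beta_\kappa}dy,\qquad 0<t\le1.
\]
\end{corollary}

Finally, we find the regularity that excludes vanishing on a set of positive measure. Put
\[
\omega_b(r):=r^{\alpha-1}\sup_{|x-y|\le r}|b(x)-b(y)|\quad(\le 2K).
\]

\begin{theorem}
\label{thm3}
{\rm(i)} Let $d\ge1$, $0<\alpha\le1$, $K<\infty$. If $b$ is bounded and $\int_0^1\omega_b(r)^2\frac{dr}r<\infty$, then $\mu$ is equivalent to the Lebesgue measure. So the heat kernel is a function, positive almost everywhere.

{\rm(ii)} Let $d\ge2$, $0<\alpha<1$. Let $\omega:\,]0,1]\to\,]0,1]$ be non-decreasing, with $r^{-\frac\alpha2}\omega(r)$ non-increasing and $\int_0^1\omega(r)^2\frac{dr}r=\infty$. Then there is a bounded $b$ with $\omega_b\le\omega$ on $]0,1]$ and $K\le\omega(1)$ for which $\mu$, and hence every $P_t(x,\cdot)$, $t>0$, is singular.
\end{theorem}

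For instance, the modulus of continuity $r^{1-\alpha}(\log\frac1r)^{-p}$ guarantees a density exactly when $p>\frac12$ (if $d\ge2$, $\alpha<1$). Since $K$ in (ii) can be arbitrarily small, singular heat kernels occur even where the stochastic equation is weakly well posed.

The restrictions on $\alpha$ and $d$ in Theorem \ref{thm1} are necessary. If $\alpha=1$, the law of $X_t$ has a density for a.e.\,$t$ by a recent result of Hao-Zhang \cite[Theorem 1.3]{HZ}, applied with $X$ as the velocity component. If $d=1$ and $\alpha<1$, the invariance of $\mu$ gives $(b\mu)'=-(-\Delta)^{\frac\alpha2}\mu$. The right-hand side is the derivative of a locally integrable function, namely a renormalized fractional integral of $\mu$ of order $1-\alpha$. So $\mu$ is absolutely continuous on $\{b\ne0\}$. We do not claim that, for $\alpha<1$, the exponents in Theorem \ref{thm2}(ii) are the best possible functions of $K$.

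\medskip

\textbf{2.~}The proofs start from a factorization of the heat kernel. In place of an explicit desingularizing weight, as in \cite{KMS}, we use the measure
\[
m_t(A):=\int_{\X}P_t(x,A)\,dx,\qquad t\ge0.
\]

\begin{proposition}
\label{prop}
Let $d\ge1$, $0<\alpha\le1$, $K<\infty$, $t>0$.

{\rm(a)} $P_t(x,dy)\approx\rho_t(y-\theta_tx)\,m_t(dy)$ for all $x\in\X$.

{\rm(b)} $m_t\approx m_s$ if $s\le t\le2s$. For every $\zeta>0$ we have $m_t(B(y,r))\approx r^d$ whenever $r\ge\zeta t^{\frac1\alpha}$, with constants depending also on $\zeta$.

{\rm(c)} If $\sigma$ is a measure on $\X$ such that $\sigma P_t$ is a non-zero Radon measure, then
\[
\frac{\sigma P_t(A)}{\sigma P_t(B)}\approx t^{-\frac d\alpha}m_t(A)\qquad\text{for all Borel }A\subset B=B(y,t^{\frac1\alpha}).
\]
\end{proposition}

Several ideas are borrowed. The form of \eqref{two} is that of Escauriaza's bound \cite{E} for second order operators in non-divergence form. Regularization by a forced jump goes back to Bass-Levin \cite{BL}, see also \cite{BKK}. For Brownian motion with bounded drift, the extremal role of radial drifts was used by Qian-Zheng \cite{QZ}. Theorem \ref{thm3} parallels the square Dini theory of elliptic measure \cite{CFK,FJK}, and singular transition probabilities of diffusions were found in \cite{FK}. Our examples combine Riesz products with phases transported by a coarser flow, a device from convex integration \cite{BDIS}. The proof of Theorem \ref{thm3}(i) uses entropy as in Nash \cite{N}; convex functionals of a mollified law are also the main tool of \cite{HZ}.

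\subsection*{Notations}
We put $L:=-(-\Delta)^{\frac\alpha2}$ and $\mathcal L:=L+b\cdot\nabla$. The L\'evy density of $L$ is $\nu(z)=c_{d,\alpha}|z|^{-d-\alpha}$. We write $\langle f\rangle:=\int f\,dx$, $\langle f,g\rangle:=\langle f\cdot g\rangle$ and $\sigma(f):=\int f\,d\sigma$.

Unless stated otherwise, the positive constants $c$, $C$ are generic, i.e.\,they depend only on $d$, $\alpha$, $K$. The notation $f\approx g$, for functions or measures, means $cg\le f\le Cg$.

\section{Proof of Proposition \ref{prop}}

The process $R^{-1}X_{R^\alpha t}$ is a Markov solution for the drift $R^{\alpha-1}b(R\,\cdot)$, which has the same $K$. We call this change of variables \emph{scaling}. For a characteristic $\gamma$ we have
\begin{equation}
\label{rel}
|b(\gamma(s)+z)-\dot\gamma(s)|\le K|z|^{1-\alpha}\le K(1+|z|).
\end{equation}
So, by Gronwall's inequality,
\begin{equation}
\label{gron}
1+|X_s-\gamma(s)|\le e^K\Bigl(1+|X_0-\gamma(0)|+\sup_{u\le s}|Z_u|\Bigr),\qquad 0\le s\le1.
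\end{equation}
The same argument and scaling give, for any two characteristics,
\begin{equation}
\label{flow}
\rho_t(\gamma(s)-\gamma'(s))\approx\rho_t(\gamma(s')-\gamma'(s')),\qquad |s-s'|\le t.
\end{equation}
In particular $\rho_t(y-\theta_tx)\approx\rho_t(x-\theta_{-t}y)$. We will also use $\rho(x+z)\le\rho(x)/\rho(z)$, and $\rho_t*\rho\approx\rho$ for $t\le1$.

\begin{claim}
\label{cl1}
Let $\gamma$ be a characteristic with $\gamma(0)=x\in\X$. There is a stopping time $\tau$ such that, under $\mathbb P_x$, we have $\tau<1$ and $|X_s-\gamma(s)|\le C$ for $s<\tau$, and the law of $(\tau,X_\tau)$ is bounded by $C\rho(z-\gamma(s))\,ds\,dz$.
\end{claim}

\begin{proof}
Let $r_k=2^{-k}r_0$, where $\sum_{k\ge0}r_k^\alpha=1$. Put $T_0=0$ and
\[
T_{k+1}:=(T_k+r_k^\alpha)\wedge\inf\{s>T_k:|Z_s-Z_{T_k}|>r_k\}.
\]
Given $\eps\in\,]0,1[$, call a jump at a time $s\in\,]T_k,T_{k+1}]$ \emph{large} if $|\Delta Z_s|>\eps r_k$. Let $\tau$ be the time of the first large jump.

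By the strong Markov property and the self-similarity of $Z$, we have $\mathbb P_x(\tau>T_k)=q^k$, where $q=\mathbb P_x(\tau>T_1)$. Since $Z$ a.s.\,has jumps in $]0,T_1]$, $q\to0$ as $\eps\downarrow0$. Fix $\eps$ so that $q\le2^{-d-\alpha-1}$. Then a.s.\,$\tau\le T_k<1$ for some $k$. For $s<\tau$ we have $|Z_s|\le2\sum_kr_k\le4$, so $|X_s-\gamma(s)|\le C$ by \eqref{gron}.

By the compensation formula, for Borel $F\ge0$,
\[
\mathbb E_xF(\tau,X_\tau)=\sum_{k\ge0}\mathbb E_x\int_0^1\mathbf 1_{T_k<s\le T_{k+1}\wedge\tau}\int_{|z|>\eps r_k}F(s,X_{s-}+z)\nu(z)\,dz\,ds .
\]
Here $\nu(z)\le C2^{k(d+\alpha)}\rho(z)$ and $|X_{s-}-\gamma(s)|\le C$. So the $k$-th term is at most $Cq^k2^{k(d+\alpha)}\iint F(s,z)\rho(z-\gamma(s))\,dz\,ds$, and the series converges.
\end{proof}

\begin{claim}
\label{cl2}
For the same $\gamma$ and all Borel $A$,
\[
P_1(x,A)\ge c\int_0^1\!\!\int\rho(z-\gamma(s))P_{1-s}(z,A)\,dz\,ds .
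\]
\end{claim}

\begin{proof}
Let $\phi(z)=1\wedge|z|^{d+\alpha}$ and $\Pi_s=\prod_{u\le s}(1-\phi(\Delta Z_u))$. Then $\sum_{s\le1}\Pi_{s-}\phi(\Delta Z_s)=1-\Pi_1\le1$. The strong Markov property at the jump times and the compensation formula give
\begin{align*}
P_1(x,A)&\ge\mathbb E_x\sum_{s\le1}\Pi_{s-}\phi(\Delta Z_s)P_{1-s}(X_s,A)\\
&=\mathbb E_x\int_0^1\Pi_{s-}\int\phi(z)\nu(z)P_{1-s}(X_{s-}+z,A)\,dz\,ds.
\end{align*}
We have $\phi\nu\ge c\rho$. Also $\Pi_1>0$ if $Z$ has no jump of size at least $1$ in $[0,1]$. So, for a large $N=N(d,\alpha)$, the event $\{\Pi_1\ge\frac1N,\ \sup_{s\le1}|Z_s|\le N\}$ has positive probability. We restrict the expectation to this event and use \eqref{gron}.
\end{proof}

\begin{claim}
\label{cl3}
If $\gamma$ is a characteristic and $A\subset B(\gamma(1),1)$, then $P_1(x,A)\approx\rho(x-\gamma(0))\,m_1(A)$ for all $x\in\X$.
\end{claim}

\begin{proof}
With a large generic $R$, put
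\begin{gather*}
u(s,x):=P_{1-s}(x,A),\qquad \rho^s(x):=\rho(x-\gamma(s)),\\
B^s:=B(\gamma(s),R),\qquad I:=\int_0^1\!\!\int_{B^s}u(s,z)\,dz\,ds.
\end{gather*}
Given $s\in[0,1]$ and $x\in\X$, let $\gamma'$ be a characteristic with $\gamma'(s)=x$. By \eqref{flow}, $\rho(z-\gamma'(s'))\approx\rho^s(x)$ for $z\in B^{s'}$, $s'\in[0,1]$. So Claim \ref{cl2} gives $u(0,x)\ge c\rho^0(x)I$.

Let $\tau$ be the stopping time of Claim \ref{cl1} for the characteristic $\gamma'(s+\cdot)$. Suppose that $s=0$ or $x\notin B^s$. Then $X_{1-s}\in A$ implies $\tau\le1-s$. Indeed, in the first case $\tau<1$. In the second case $\gamma'(1)$ is far from $A$ by \eqref{flow} and the choice of $R$, while $X$ stays near $\gamma'(s+\cdot)$ before $\tau$. Hence, by the strong Markov property,
\[
u(s,x)\le C\int_s^1\!\!\int\rho(z-\gamma'(s'))u(s',z)\,dz\,ds'.
\]
For $\eps>0$ let $N(s)\le\eps^{-1}$ be the supremum of $u(s',z)/(\rho^{s'}(z)+\eps)$ over $s\le s'\le1$ and $z\in\X\setminus B^{s'}$. We split the inner integral into $B^{s'}$ and its complement, and use $\rho*\rho\le C\rho$ and \eqref{flow}:
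\[
u(s,x)\le C(\rho^s(x)+\eps)\Bigl(I+\int_s^1N(s')\,ds'\Bigr).
\]
Therefore $N(s)\le C(I+\int_s^1N)$, and $N\le CI$ by Gronwall's inequality. Taking $s=0$ and $\eps\downarrow0$, we get $u(0,x)\le C\rho^0(x)I$. Thus $u(0,\cdot)\approx\rho^0I$ on $\X$, and integration in $x$ gives $m_1(A)\approx I$.
\end{proof}

Claim \ref{cl3}, scaling and \eqref{flow} yield (a). They also yield, for every measure $\sigma$ on $\X$,
\begin{equation}
\label{sig}
\sigma P_t(A)\approx m_t(A)\int\rho_t(x-\theta_{-t}y)\,\sigma(dx),\qquad A\subset B(y,t^{\frac1\alpha}).
\end{equation}

Since $P_t(x,\R^d)=1$ and $\X$ is dense, (a) and \eqref{flow} give $\int\rho_t(y-z)\,m_t(dy)\approx1$ for every $z\in\R^d$. Hence $m_t(B(z,r))\le Cr^d$ for $r\ge t^{\frac1\alpha}$. Consequently the region $|y-z|>Rt^{\frac1\alpha}$ contributes at most $CR^{-\alpha}$ to the last integral. So there is a generic $R_1$ such that $m_t(B(z,r))\approx r^d$ for $r\ge R_1t^{\frac1\alpha}$.

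If $s\le t\le2s$, it follows that $\int\rho_s(x-z)\,m_{t-s}(dx)\approx1$, and \eqref{sig} gives $m_t=m_{t-s}P_s\approx m_s$. By iteration we compare $m_t$ with $m_s$ for $s=t\,(1\wedge\zeta/R_1)^\alpha$, which completes the proof of (b). Finally, (c) follows from \eqref{sig} and (b). \hfill\qed

\section{Proof of Theorem \ref{thm2}}

The main step is the next lemma, proved in Section \ref{sec_lem}.

\begin{lemma}
\label{lem}
Let $\gamma:[0,t]\to\R^d$ be a $C^1$ curve, $\kappa\in\R$, $A_0\ge0$. Suppose that, for one choice of the sign,
\[
\pm\Bigl[\bigl(b(\gamma(s)+z)-\dot\gamma(s)\bigr)\cdot z-\kappa|z|^{2-\alpha}\Bigr]\le A_0t^{-1}|z|^2,\qquad 0\le s\le t,\ |z|\le t^{\frac1\alpha}.
\]
Then, for $0<r\le t^{\frac1\alpha}$, the ratio
\[
\frac{m_t(B(\gamma(t),r))}{r^d\,(t^{-\frac1\alpha}r)^{\beta_\kappa}}
\]
is bounded from below in the case $+$, and from above in the case $-$, by a positive constant depending only on $d$, $\alpha$, $K$, $\kappa$, $A_0$.
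\end{lemma}

By \eqref{rel}, the lemma applies to every characteristic with $\kappa=\pm K$ and $A_0=0$.

\medskip

\textit{Step 1: existence of $\mu$.} Write $B_R=B(0,R)$. Let $\mu_n:=c_n\int_n^{2n}m_s\,ds$, where $c_n$ is chosen so that $\mu_n(B_1)=1$. For $t\le n$ the measure $\mu_n$ has the form $\sigma P_t$. Proposition \ref{prop}(c) with $t=R^\alpha$ and Lemma \ref{lem} give
\begin{equation}
\label{growth}
\mu_n(B_R)\le CR^{d+\beta_K}
\end{equation}
for $1\le R\le n^{\frac1\alpha}$. This extends to all $R\ge1$ by Proposition \ref{prop}(b), because $\beta_K\ge0$.

By (c) with $t=1$, the densities $d\mu_n/dm_1$ are locally bounded uniformly in $n$. Along a subsequence they converge weak-$*$ in every $L^\infty(B_R,m_1)$ to the density of a measure $\mu$, with $\mu(B_1)=1$. Since $\beta_K<\alpha$, \eqref{growth} shows that $\mu_n(f)\to\mu(f)$ for every Borel $f=O(\rho)$. By \eqref{sig} this applies to $f=P_t(\cdot,A)$ with $A$ bounded. Finally, $m_s\approx m_n$ for $n\le s\le3n$, so
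\[
|\mu_nP_t(A)-\mu_n(A)|\le c_n\Bigl(\int_n^{n+t}+\int_{2n}^{2n+t}\Bigr)m_s(A)\,ds\le\frac{Ct}n\,\mu_n(A)\to0 .
\]
Hence $\mu P_t=\mu$.

\medskip

\textit{Step 2: the bounds.} For any non-zero invariant Radon measure $\mu$, Proposition \ref{prop}(c) reads
\begin{equation}
\label{mum}
\frac{\mu(A)}{\mu(B(y,R))}\approx\frac{m_{R^\alpha}(A)}{R^d},\qquad A\subset B(y,R).
\end{equation}
Lemma \ref{lem}, applied to a characteristic ending at $y$, now gives (ii). In particular, $\mu$ is doubling. So \eqref{mum} and Proposition \ref{prop}(a) give \eqref{two}. For (iii) we use \eqref{mum} and Lemma \ref{lem} with $\gamma\equiv0$, $t=1$.

\medskip

\textit{Step 3: uniqueness.} Let $\mu$, $\mu'$ be invariant, with $\mu(B_1)=\mu'(B_1)=1$. By \eqref{mum}, $\mu(B_R)\approx\mu'(B_R)$ for $R\ge1$, and then $\mu\approx\mu'$ on $B_R$, uniformly in $R$. So any two non-zero invariant Radon measures are comparable. Let $a$ be the largest number such that $\mu'\ge a\mu$. The measure $\mu'-a\mu$ is invariant. If it were non-zero, it would dominate a positive multiple of $\mu$, contradicting the choice of $a$. \hfill\qed

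\begin{proof}[Proof of Corollary \ref{cor}]
Here the constants depend on $b$. Let $y\ne0$ and $R=c_0(|y|\wedge1)$, with $c_0$ small. Since $|b(x)|\le C|x|^{1-\alpha}$, the solution of $\dot\gamma=b(\gamma)$ with $\gamma(R^\alpha)=y$ stays in $B(y,|y|/4)$ on $[0,R^\alpha]$. On $B(y,|y|/2)$ the Lipschitz constant of $b$ is at most $CR^{-\alpha}$. So Lemma \ref{lem} applies with $\kappa=0$ and both signs. As $\beta_0=0$, \eqref{mum} and the doubling property show that the ratios $r^{-d}\mu(B(y,r))$, $0<r\le|y|\wedge1$, are mutually comparable.

By (ii), $\mu$ has no atoms. Hence $\mu$ has a density, which at $y$ is comparable to each of these ratios. This identifies the weight in \eqref{two} when $t^{\frac1\alpha}\le|y|$. When $|y|\le t^{\frac1\alpha}$, we use in addition that, by (iii) and doubling, $\mu(B(y,r))\approx r^{d+\beta_\kappa}\mu(B_1)$ for $|y|\le r\le1$.
\end{proof}

\section{Proof of Lemma \ref{lem}}
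\label{sec_lem}

By scaling we take $t=1$. We will show that the averages of $m_s$ over balls satisfy a differential inequality in dimension $d+2$. Let $\xi\in\R^{d+2}$, $r=|\xi|$ and $\mathcal D:=r\partial_r+d$. The classical formula for the fractional Laplacian of a power gives
\begin{equation}
\label{pow}
(-\Delta_\xi)^{\frac\alpha2}r^p=-(d+p)\mathsf k(p)\,r^{p-\alpha}\quad(-d<p<\alpha),\qquad(-\Delta_\xi)^{\frac\alpha2}r^{-d}>0 .
\end{equation}
The singular integral representation shows that $p\mapsto(d+p)\mathsf k(p)$ is convex, with a negative limit at $-d$. Therefore $\mathsf k$ is strictly increasing. It clearly tends to $-\infty$ at $-d$ and to $+\infty$ at $\alpha$, so $\beta:=\beta_\kappa$ is well defined. Put
\[
\mathcal H_\pm:=\partial_s+(-\Delta_\xi)^{\frac\alpha2}+\bigl(\kappa r^{-\alpha}\pm(A_0+1)\bigr)\mathcal D .
\]

\textit{Step 1.} By Proposition \ref{prop}(b), $m_s(B(y,1))\le C$ for $s\le1$. So we may integrate Dynkin's formula over the starting point. If $\eta_\eps\ge0$ is a mollifier supported in $B(0,\eps)$, then $m^\eps_s:=m_s*\eta_\eps$ is bounded with all its spatial derivatives, locally Lipschitz in $s$, and
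\[
\partial_sm_s^\eps=Lm_s^\eps-{\rm div}\bigl((b\,m_s)*\eta_\eps\bigr)\quad\text{for a.e.\,}s.
\]

Let $q(s,\xi)$ be the average of $m_s^\eps$ over $B(\gamma(s),|\xi|)$. The projection $\pi:\R^{d+2}\to\R^d$ maps the uniform distribution on a sphere centred at $0$ to the uniform distribution on the ball of the same radius. Hence $q(s,\cdot)$ is the average over all rotations of the function $\xi\mapsto m^\eps_s(\gamma(s)+\pi\xi)$. The fractional Laplacian commutes with rotations and with composition with $\pi$. So the divergence theorem gives
\[
\partial_sq+(-\Delta_\xi)^{\frac\alpha2}q=-\frac1{|B_r|}\int_{|z|=r}\bigl(((b-\dot\gamma(s))m_s)*\eta_\eps\bigr)(\gamma(s)+z)\cdot\frac zr\,dS(z).
\]
Also, $|B_r|^{-1}\int_{|z|=r}m_s^\eps(\gamma(s)+z)\,dS=r^{-1}\mathcal Dq$.

Fix $r_0>0$ and let $\eps\le r_0/2$ be small. For $r_0\le|z|\le\frac12$ and $|z'-z|\le\eps$, the hypothesis of the lemma then implies
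\[
\pm\bigl[(b(\gamma(s)+z')-\dot\gamma(s))\cdot z-\kappa|z|^{2-\alpha}\bigr]\le(A_0+1)|z|^2.
\]
We conclude that
\begin{equation}
\label{Hq}
\pm\mathcal H_\pm q\ge0\qquad\text{for }r_0\le r\le\tfrac12\text{ and a.e.\,}s.
\end{equation}
All terms in \eqref{Hq} other than $\partial_sq$ are continuous. So \eqref{Hq} holds at every $s\in\,]0,1]$ if $\partial_sq$ is understood as any left Dini derivative.

\medskip

\textit{Step 2.} Fix $\beta'$ with $\beta<\beta'<\alpha\wedge(\alpha+\beta)$. Put $\zeta=s^{-\frac1\alpha}r$ and
\[
\Psi_+:=(\zeta^\beta+\zeta^{\beta'})\mathbf 1_{\zeta\le\frac12},\qquad\Psi_-:=(\zeta^\beta-\zeta^{\beta'})\mathbf 1_{\zeta\le\frac12}+\mathbf 1_{\zeta>\frac12}.
\]
By \eqref{pow}, for $\zeta\le\frac14$ and $s\le1$,
\[
s\,\mathcal H_\pm\Psi_\pm=\mp(d+\beta')(\mathsf k(\beta')-\kappa)\,\zeta^{\beta'-\alpha}+O(1+\zeta^\beta).
\]
The error term accounts for the time derivative, the term with $A_0+1$, and the truncation at $\zeta=\frac12$. Since $\mathsf k(\beta')>\kappa$ and $\beta'-\alpha<0\wedge\beta$, there is $\zeta_0\in\,]0,\frac14]$ such that $\pm\mathcal H_\pm\Psi_\pm<0$ for $\zeta\le\zeta_0$. Moreover $\mathcal H_\pm r^{-d}>0$, because $\mathcal Dr^{-d}=0$. So, for all $a,\delta>0$, the function $\psi:=a\Psi_\pm\mp\delta r^{-d}$ satisfies
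\begin{equation}
\label{Hpsi}
\pm\mathcal H_\pm\psi<0\qquad\text{for }0<\zeta\le\zeta_0.
\end{equation}

\textit{Step 3.} We show that $\pm(q-\psi)>0$ for all $0<s\le1$ and $r>0$, if the parameters are chosen properly.

If $r\ge r_0$ and $\zeta\ge\zeta_0$, then $q\approx1$ by Proposition \ref{prop}(b). So the inequality holds there for a suitable $a$, independent of $\delta$, $r_0$, $\eps$.

Next, let $r\le r_0$, where $r_0$ is now chosen small depending on $\delta$. In the case $+$ we have $\psi<0$, since $\Psi_+\le2(1+r^{\beta})$ and $\beta>-d$. In the case $-$ we have $q\le Cr^{-d}m_s(B(\gamma(s),2r_0))$. So it suffices to know that $m_s(B(y,r))\to0$ as $r\downarrow0$, uniformly in $y$ and $s\le1$.

To see this, note that every ball of radius $r/4$ inside $B(y,r)$ carries a generic fraction of $m_s(B(y,r))$. This follows from Proposition \ref{prop}(b) if $r^\alpha\ge s$, and from (b) and (c) with $\sigma=m_{s-r^\alpha}$ otherwise. Hence $m_s(B(y,r/2))\le(1-c)\,m_s(B(y,r))$, which gives the required convergence.

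The remaining set $\{r\ge r_0,\ \zeta\le\zeta_0,\ s\le1\}$ is compact, and $q-\psi$ is continuous on it. If $q-\psi$ vanishes there, take a zero with the least $s$. It satisfies $r>r_0$ and $\zeta<\zeta_0$. At this point $\pm(q-\psi)$ attains its global spatial minimum $0$, and its left Dini derivatives in $s$ are non-positive. So $\pm\mathcal H_\pm(q-\psi)\le0$ there, contradicting \eqref{Hq} and \eqref{Hpsi}.

Now take $s=1$, let $\eps\downarrow0$ and then $\delta\downarrow0$. This proves the lemma for $r\le\frac14$. Larger $r$ are covered by Proposition \ref{prop}(b). \hfill\qed

\section{Proof of Theorem \ref{thm1}}
\label{sec_ex}

In this section $d\ge2$ and $\alpha<1$. The drift will be a lacunary sum of compressible oscillations in $x_1$, with $x_2$ playing the role of time. When $\alpha<1$, the low frequencies would carry the process across a fixed high-frequency oscillation too quickly for it to have an effect. For this reason each oscillation is made to move with the flow of its predecessors. The same construction will serve for Theorem \ref{thm3}(ii).

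\subsection{The drift}
A \emph{profile} is a smooth function $G(s,\vartheta)$ on $[0,1]\times\R/2\pi\mathbb Z$ that vanishes near $s=0$ and $s=1$. Its mean value is denoted by $\overline G$. Fix a profile $V$, an integer $k_0\ge\frac2{1-\alpha}$ and a large number $M$. Put $\lambda_k=M^k$; all indices $j,k$ are at least $k_0$. We use one of two sequences of amplitudes:
\begin{align*}
{\rm(I)}\quad&a_k=M^{\beta'},&&\eps_k:=M^{\beta'-\alpha},&&\text{where }\beta<\beta'<\alpha;\\
{\rm(II)}\quad&a_k=a\,\omega(\lambda_k^{-1}),&&\eps_k:=M^{-\frac\alpha2}a_k,&&\text{where }0<a\le1.
\end{align*}
In case (II), $\omega$ is as in Theorem \ref{thm3}(ii), so $a_k\le a_j\le M^{\frac\alpha2(k-j)}a_k$ for $j\le k$. In both cases, for $M$ large,
\begin{equation}
\label{sums}
\sum_{j<k}a_j\lambda_j^\alpha\le2\eps_k\lambda_k^\alpha,\qquad\sum_{j>k}a_j\lambda_j^{\alpha-1}\le2M^{\alpha-1}a_k\lambda_k^{\alpha-1}.
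\end{equation}
In this section and in Section \ref{sec_sharp}, constants may depend on $d$, $\alpha$ and the profiles, but not on $M$, $k$, $a$.

We define functions $v_k$ of $(x_1,x_2)$ by induction. Put
\[
W_k:=\sum_{j<k}v_j,\qquad D_k:=\partial_2+W_k\partial_1 .
\]
In each strip $\{n\le\lambda_k^\alpha x_2<n+1\}$, $n\in\mathbb Z$, let $\Phi_k$ be the solution of $D_k\Phi_k=0$ that equals $x_1$ on the lower side. For a profile $G$, define in this strip
\[
G^{(k)}:=G(\lambda_k^\alpha x_2-n,\ \lambda_k\Phi_k).
\]
This is a smooth function on $\R^d$, and $D_kG^{(k)}=\lambda_k^\alpha(\partial_sG)^{(k)}$. Finally, put
\[
v_k:=a_k\lambda_k^{\alpha-1}V^{(k)},\qquad b:=e_2+e_1\sum_kv_k .
\]
By the choice of $k_0$, $\sum_k\|v_k\|_\infty\le1$ for $M$ large. We will use the norms
\[
\|f\|_k:=\|f\|_\infty+\lambda_k^{-1}\|\nabla f\|_\infty+\lambda_k^{-\alpha}\|D_kf\|_\infty .
\]

\begin{claim}
\label{cl4}
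If $M$ is large, then $|\nabla W_k|\le C\eps_k\lambda_k^\alpha$ and $|\partial_1\Phi_k-1|\le C\eps_k$. For every profile $G$,
\[
\|G^{(k)}\|_k+\|\lambda_k^{-\alpha}LG^{(k)}\|_k\le C .
\]
\end{claim}

\begin{proof}
Assume that $|\partial_1\Phi_j|\le2$ and $|\partial_1^2\Phi_j|\le\lambda_j$ for $j<k$. Then $|\partial_2\Phi_j|=|W_j\partial_1\Phi_j|\le2$. So $|\nabla v_j|\le Ca_j\lambda_j^\alpha$ and $|\partial_1^2v_j|\le Ca_j\lambda_j^{1+\alpha}$. By \eqref{sums}, $|\nabla W_k|\le C\eps_k\lambda_k^\alpha$ and $|\partial_1^2W_k|\le C\eps_k\lambda_k^{1+\alpha}$. We integrate
\[
D_k\partial_1\Phi_k=-\partial_1W_k\,\partial_1\Phi_k,\qquad D_k\partial_1^2\Phi_k=-2\partial_1W_k\,\partial_1^2\Phi_k-\partial_1^2W_k\,\partial_1\Phi_k
\]
across a strip, whose width is $\lambda_k^{-\alpha}$. This gives $|\partial_1\Phi_k-1|\le C\eps_k$ and $|\partial_1^2\Phi_k|\le C\eps_k\lambda_k$, which closes the induction for $M$ large.

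Differentiating $\partial_2\Phi_k=-W_k\partial_1\Phi_k$, we get $|\nabla^2\Phi_k|\le C\lambda_k$. Thus $f:=G^{(k)}$ satisfies $\|f\|_k\le C$ and $|\nabla^2f|\le C\lambda_k^2$. Since $\alpha<1$, for $g\in C^1_b$ we have
\[
\int|g(x+z)-g(x)|\nu(z)\,dz\le C\|g\|_\infty^{1-\alpha}\|\nabla g\|_\infty^\alpha .
\]
Applied to $g=f$, $\nabla f$, $D_kf$, this gives $|Lf|\le C\lambda_k^\alpha$, $|\nabla Lf|\le C\lambda_k^{1+\alpha}$ and $|LD_kf|\le C\lambda_k^{2\alpha}$. Finally, an integration by parts in $z_1$ shows that
\[
(D_kL-LD_k)f(x)=\int\bigl(f(x+z)-f(x)\bigr)\,\partial_{z_1}\bigl[(W_k(x+z)-W_k(x))\nu(z)\bigr]dz .
\]
The last factor is at most $C\|\nabla W_k\|_\infty\nu(z)$ in absolute value. So the commutator is $O(\lambda_k^{2\alpha})$.
\end{proof}

By Claim \ref{cl4},
\begin{equation}
\label{mod}
|b(x)-b(y)|\le C\sum_ka_k\lambda_k^{\alpha-1}\bigl(1\wedge\lambda_k|x-y|\bigr).
\end{equation}
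The $a_k$ are bounded, so $b\in C^{0,1-\alpha}$. Also, by \eqref{sums}, every profile $U$ satisfies
\begin{equation}
\label{LU}
\mathcal LU^{(k)}=(L+D_k)U^{(k)}+a_k\lambda_k^\alpha\,\partial_1\Phi_k\,\bigl(V^{(k)}+O(M^{\alpha-1})\bigr)(\partial_\vartheta U)^{(k)} .
\end{equation}

\subsection{Integration against Riesz products}
Take any Markov solution for $b$ and a point $x_0\in\X$. We will compare the two probability measures
\[
\sigma_0:=w\,dx,\quad w:=c\,(1+|x|^2)^{-\frac{d+\alpha}2},\qquad\qquad\sigma_1:=\int_0^\infty e^{-t}P_t(x_0,\cdot)\,dt .
\]
By \eqref{two}, on every bounded set $\sigma_1$ dominates a positive multiple of $\mu$, and hence of each $P_t(x,\cdot)$, $t>0$. For $f\in C_b^1$, Dynkin's formula and integration by parts give, respectively,
\begin{equation}
\label{almost}
|\sigma_1(\mathcal Lf)|\le2\|f\|_\infty,\qquad\bigl|\sigma_0\bigl((L+D_k)f+f\,\partial_1W_k\bigr)\bigr|\le C\|f\|_\infty .
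\end{equation}

\begin{claim}
\label{cl5}
Let $F=\exp\sum_{j<k}h_j$, where $h_j\in C^1_b$, $\|h_j\|_j\le c_j$ and $\sup h_j-\inf h_j\le\log Q$. Put
\[
\delta_k:=\eps_k+\lambda_k^{-\alpha}\Bigl(Q^k+\sum_{j<k}c_j\,(a_j+Q^{k-j})\,\lambda_j^\alpha\Bigr).
\]
Then, for all profiles $U$ and $G\ge0$,
\begin{align}
|\sigma_1(F\,\mathcal LU^{(k)})|&\le C\delta_k\lambda_k^\alpha\,\sigma_1(F),\label{s1}\\
|\sigma_0(F\,(L+D_k)U^{(k)})|&\le C\delta_k\lambda_k^\alpha\,\sigma_0(F),\label{s0}\\
\sigma_0(F\,G^{(k)})&\ge e^{-C\delta_k}\,\overline G\,\sigma_0(F).\label{av}
\end{align}
\end{claim}

\begin{proof}
For $j<k$, both $D_k$ and $b\cdot\nabla$ differ from $D_j$ by $O(a_j\lambda_j^{\alpha-1})\partial_1$. Hence
\begin{equation}
\label{dF}
\lambda_k^{-1}|\nabla F|+\lambda_k^{-\alpha}\bigl(|D_kF|+|b\cdot\nabla F|\bigr)\le C\delta_kF .
\end{equation}
Let $\varrho_j:=e^{h_j(x+z)-h_j(x)}$. Then $\varrho_j\le Q$ and $|\varrho_j-1|\le2Qc_j(1\wedge\lambda_j|z|)$. From the identity $\prod_j\varrho_j-1=\sum_j(\varrho_j-1)\prod_{i>j}\varrho_i$ we get
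\[
\int|F(x+z)-F(x)|\nu(z)\,dz\le CF(x)\sum_{j<k}c_jQ^{k-j}\lambda_j^\alpha\le C\delta_k\lambda_k^\alpha F(x).
\]
Now apply \eqref{almost} to $f=F\varphi$ with $\varphi=U^{(k)}$. We have $\|f\|_\infty\le CQ^k\inf F$ and
\[
L(F\varphi)(x)=F(x)L\varphi(x)+\int(F(x+z)-F(x))\varphi(x+z)\nu(z)\,dz .
\]
Together with \eqref{dF} and the bound on $\nabla W_k$, this proves \eqref{s1} and \eqref{s0}.

To prove \eqref{av}, fix $x_3,\dots,x_d$ and use the coordinates $s=\lambda_k^\alpha x_2-n$, $\vartheta=\lambda_k\Phi_k$ in each strip. In these coordinates $\partial_s=\lambda_k^{-\alpha}D_k$ and $\partial_\vartheta=(\lambda_k\partial_1\Phi_k)^{-1}\partial_1$. The measure $F\sigma_0$ has density proportional to $Fw/\partial_1\Phi_k$. Each cell $[0,1]\times[2\pi l,2\pi(l+1)]$, $l\in\mathbb Z$, has Euclidean diameter at most $C\lambda_k^{-\alpha}$. By \eqref{dF} and Claim \ref{cl4}, the logarithm of the density oscillates by at most $C\delta_k$ on a cell. It remains to sum over the cells and integrate in $x_3,\dots,x_d$.
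\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We use the amplitudes (I). Fix $\eta>0$ such that $(1-5\eta)\beta'>\beta$. Let $\chi\in C_c^\infty(]0,1[)$ with $0\le\chi\le1$. Let $\phi$ be smooth, odd and $2\pi$-periodic, with $0\le\phi\le1$ on $[0,\pi]$ and $\phi=0$ near $0$ and $\pi$. Consider the profiles
\[
U:=\chi(s)\int_0^\vartheta\phi,\qquad G:=|\partial_\vartheta U|=\chi(s)|\phi(\vartheta)|.
\]
We choose $\chi$ and $\phi$ so that $\overline G\ge1-\eta$. As $V$ we take a profile equal to $-{\rm sgn}\,\phi(\vartheta)$ on $\{G>0\}$, so that $V\partial_\vartheta U=-G$. Put $S_N:=\sum_{k<N}G^{(k)}$. We will see that $S_N$ is small for $\sigma_1$ and close to $N$ for $\sigma_0$.

\medskip

\textit{Step 1.} Let $Q=M^{\beta'}$ and $F=Q^{S_k}$. In Claim \ref{cl5} we can take $c_j=C\log M$. Then $\delta_k\le1+CM^{\beta'-\alpha}\log M\le2$ for $M$ large. By \eqref{LU} and Claim \ref{cl4},
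\[
\lambda_k^{-\alpha}\mathcal LU^{(k)}\le C-\tfrac12Q\,G^{(k)} .
\]
So \eqref{s1} gives $Q\,\sigma_1(FG^{(k)})\le C\sigma_1(F)$. Since $Q^g\le1+Qg$ for $0\le g\le1$, we obtain by induction
\begin{equation}
\label{big}
\sigma_1(Q^{S_N})\le C_1^N,\qquad\text{with }C_1\text{ independent of }M.
\end{equation}

\textit{Step 2.} Now apply Claim \ref{cl5} to $F=e^{-S_k}$, with $c_j=C$ and with $e$ in the role of $Q$. This time $\sup_k\delta_k\to0$ as $M\to\infty$. We have $e^{-g}\le1-(1-e^{-1})g$ for $0\le g\le1$. So, for $M$ large, \eqref{av} gives
\[
\sigma_0(e^{-S_{k+1}})\le\bigl(1-(1-e^{-1})(1-2\eta)\bigr)\sigma_0(e^{-S_k})\le e^{-1+4\eta}\sigma_0(e^{-S_k}).
\]
Hence $\sigma_0\{S_N<(1-5\eta)N\}\le Ce^{-\eta N}$. Also $|\nabla S_N|\le C\lambda_{N-1}\le\lambda_N$. By the Borel-Cantelli lemma, for a.e.\,$y$ and all large $N$,
\[
S_N\ge(1-5\eta)N-1\quad\text{on }B(y,\lambda_N^{-1}).
\]

\textit{Step 3.} Let $f_N(y):=\lambda_N^d\int_{B(y,\lambda_N^{-1})}Q^{S_N}d\sigma_1$, with $Q=M^{\beta'}$. By \eqref{big} and Fubini's theorem, $\langle f_N\rangle\le CC_1^N$. So, for a.e.\,$y$, we have $f_N(y)\le(2C_1)^N$ for all large $N$. Combining this with Step 2,
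\[
\lambda_N^d\,\sigma_1(B(y,\lambda_N^{-1}))\le Q\bigl(2C_1M^{-(1-5\eta)\beta'}\bigr)^N .
\]
We fix $M$ so large that the bracket is less than $M^{-\beta}$. Then $\sigma_1(B(y,r))=o(r^{d+\beta})$ as $r\downarrow0$, for a.e.\,$y$. Since $\sigma_1$ locally dominates a multiple of each $P_t(x,\cdot)$, the first assertion follows. The singularity follows from it by Lebesgue's differentiation theorem. \hfill\qed

\section{Proof of Theorem \ref{thm3}}

\subsection{Proof of {\rm(ii)}}
\label{sec_sharp}
We use the construction of Section \ref{sec_ex} with the amplitudes (II) and the profiles
\[
V=\chi(s)\sin\vartheta,\qquad U=\chi(s)\cos\vartheta,\qquad 0\not\equiv\chi\in C_c^\infty(]0,1[).
\]
Let $r=|x-y|\le1$ in \eqref{mod}. We have $a_k\le a\,\omega(r)$ if $\lambda_kr>1$, and $a_k\le a\,\omega(r)(\lambda_kr)^{-\frac\alpha2}$ otherwise. Summing the two geometric series, we get $\omega_b(r)\le Ca\,\omega(r)$. For $r\ge1$, \eqref{mod} gives $\omega_b(r)\le Ca\,\omega(1)$. We fix $a$ so that $Ca\le1$.

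Put
\[
g_k:=\lambda_k^{-\alpha}(L+D_k)U^{(k)}-a_k(V^2)^{(k)},\qquad S_N:=\sum_{k<N}a_kg_k,\qquad A_N:=\sum_{k<N}a_k^2 .
\]
By Claim \ref{cl4}, $\|g_k\|_k\le C_0$. By the assumption on $\omega$, $A_N\to\infty$. Below, $o(1)$ tends to $0$ as $M\to\infty$, uniformly in $k$. Since $V\partial_\vartheta U=-V^2$, \eqref{LU} gives
\[
\lambda_k^{-\alpha}\mathcal LU^{(k)}=g_k+o(1)a_k .
\]

Let $\mathsf v:=\overline{V^2}>0$ and $\tau:=\frac1{4C_0}\wedge\frac{\mathsf v}{8C_0^2}$. We apply Claim \ref{cl5} to $F=e^{\pm\tau S_k}$, with $c_j=a_j$ and $Q=2$. From $a_j\le M^{\frac\alpha2(k-j)}a_k$ and $a_k\ge a\,\omega(1)\lambda_k^{-\frac\alpha2}$ we get $\delta_k=o(1)a_k$. So, for $M$ large, \eqref{s1}--\eqref{av} give
\[
|\sigma_1(Fg_k)|\le\tfrac18\mathsf v\,a_k\,\sigma_1(F),\qquad\sigma_0(Fg_k)\le-\tfrac78\mathsf v\,a_k\,\sigma_0(F).
\]
Using $e^u\le1+u+u^2$ for $|u|\le1$, we obtain by induction
\[
\sigma_1(e^{-\tau S_N})\le e^{\frac14\tau\mathsf vA_N},\qquad\sigma_0(e^{\tau S_N})\le e^{-\frac34\tau\mathsf vA_N}.
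\]
For $\Omega_N:=\{S_N>-\frac12\mathsf vA_N\}$, Chebyshev's inequality now yields
\[
\sigma_0(\Omega_N)+\sigma_1(\R^d\setminus\Omega_N)\le2e^{-\frac14\tau\mathsf vA_N}\to0 .
\]
Thus $\sigma_1$ is singular, and so is $\mu$. \hfill\qed

\subsection{Proof of {\rm(i)}}
Put $\mathsf D:=\int_0^1\omega_b(r)^2\frac{dr}r$. Let $\gamma$ be a characteristic, and let $p_t$ be the law of $X_t$ when $X_0$ has density $c\rho(\cdot-\gamma(0))$. By \eqref{sig} and \eqref{flow},
\begin{equation}
\label{pt}
p_t(dy)\approx\rho(y-\gamma(t))\,m_t(dy),\qquad0\le t\le1.
\end{equation}
For $v>0$ put
\begin{gather*}
p_{t,v}:=e^{v\Delta}p_t,\qquad j_{t,v}:=e^{v\Delta}(b\,p_t),\\
h(t,v):=\langle p_{t,v}\log p_{t,v}\rangle,\qquad I(t,v):=\Bigl\langle\frac{|\nabla p_{t,v}|^2}{p_{t,v}}\Bigr\rangle .
\end{gather*}
We often omit $t$. By \eqref{pt} and Proposition \ref{prop}(b), for $v$ in a compact subset of $]0,\infty[$ the function $p_v$ is comparable to $\rho$. Likewise $Lp_v$, $j_v$ and all spatial derivatives of $p_v$ and $j_v$ are $O(\rho)$. The constants here are not generic; these bounds only serve to justify differentiation under the integral sign and integration by parts.

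We have $\partial_vh=-I$ and $I(v)\le\frac d{2v}$. Since $\partial_tp_v=Lp_v-{\rm div\,}j_v$,
\[
\partial_th=\langle Lp_v,\log p_v\rangle+\langle j_v,\nabla\log p_v\rangle\quad\text{for a.e.\,}t.
\]

\textit{Step 1: the diffusion term.} We use the formula $L=c\int_0^\infty(e^{w\Delta}-1)w^{-1-\frac\alpha2}dw$ and Gibbs' inequality $\langle p_{v+w},\log p_v\rangle\le h(v+w)$. They give
\[
\langle Lp_v,\log p_v\rangle\le-c\int_0^\infty\Bigl(\int_v^{v+w}I\Bigr)\frac{dw}{w^{1+\frac\alpha2}}\le-c_0J(v),\qquad J(v):=\int_v^\infty w^{-\frac\alpha2}I(w)\,dw .
\]

\textit{Step 2: the drift term.} Let $b_v:=e^{v\Delta}b$ and $\varpi(v):=v^{\frac{1-\alpha}2}\omega_b(\sqrt v)$. By subadditivity of the modulus of continuity,
\[
|b(y)-b_v(y')|\le C\varpi(v)\bigl(1+v^{-\frac12}|y-y'|\bigr),\qquad|\Delta b_v|\le Cv^{-1}\varpi(v).
\]
We apply the Cauchy-Schwarz inequality with respect to the probability measure $e^{v\Delta}(y,y')\,p_t(dy)\,dy'$ and obtain
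\[
|\langle j_v-b_vp_v,\nabla\log p_v\rangle|\le C\varpi(v)I(v)^{\frac12}.
\]
The remaining term is $T(v):=\langle b_v,\nabla p_v\rangle$. We have $\|\nabla p_v\|_1\le I(v)^{\frac12}$, so $T(\infty)=0$. Since $T'(v)=2\langle\Delta b_v,\nabla p_v\rangle$,
\[
|T(v)|\le C\int_v^\infty\varpi(w)I(w)^{\frac12}\frac{dw}w .
\]
Put $R_0(v):=v^{-\frac\alpha2}\omega_b(\sqrt v)^2$ and $R(v):=R_0(v)+\int_v^\infty R_0(w)\frac{dw}w$. By Young's inequality and Step 1,
\begin{equation}
\label{ht}
\partial_th\le-\frac{c_0}2J(v)+\frac{c_0}4v^{1-\frac\alpha2}I(v)+CR(v).
\end{equation}

\textit{Step 3: removing the mollification.} Let $\eps=\frac12\wedge\frac{\alpha c_0}8$ and $0<\delta\le1$. Put $\ell(t):=(\eps(1+\delta-t))^{\frac2\alpha}\le1$. For $0<u<1$ and $v=u\ell(t)$ we have $u|\ell'(t)|\le\frac{c_0}4v^{1-\frac\alpha2}$. So \eqref{ht} gives
\[
\frac d{dt}\,h(t,u\ell(t))\le-\frac{c_0}2\bigl[J(v)-v^{1-\frac\alpha2}I(v)\bigr]+CR(v).
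\]
Each term on the right is $O(v^{-\frac\alpha2})$. By Fubini's theorem, $\int_0^\ell J\,dv\ge\int_0^\ell v^{1-\frac\alpha2}I\,dv$. So the bracket has a non-negative integral over $u\in\,]0,1[$.

We integrate in $t$ and $u$, using that $h$ decreases in $v$ and that $h(0,\cdot)\le C$:
\begin{align*}
h(1,\ell(1))&\le C+C\int_0^1\ell^{\frac\alpha2-2}\int_0^\ell R(v)\,dv\,d\ell\\
&\le C+C\int_0^1v^{\frac\alpha2-1}R(v)\,dv\le C(1+\mathsf D).
\end{align*}
By \eqref{pt}, the measures $p_{1,v}$, $v\le1$, have generically bounded moments of order $\frac\alpha2$ about $\gamma(1)$. This bounds the negative part of the entropy. Letting $\delta\downarrow0$, we conclude that $p_1$ has a density $f$, and $\langle f\log^+f\rangle\le C(1+\mathsf D)$.

Splitting according to whether $f\le|A|^{-\frac12}$, we get $p_1(A)\le|A|^{\frac12}+C(1+\mathsf D)/\log\frac1{|A|}$ for $|A|<1$. The point $\gamma(1)$ is arbitrary, and scaling by a factor $R\le1$ does not increase $\mathsf D$. So \eqref{pt} and \eqref{mum} give
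\[
\frac{\mu(A)}{\mu(B)}\le\frac{C(1+\mathsf D)}{\log(2|B|/|A|)}\qquad\text{for all balls $B$ of radius at most $1$ and all }A\subset B .
\]
In particular, $\mu$ is absolutely continuous. Suppose that $\mu(N)=0$ for some $N$ with $|N|>0$. Take a small ball $B$ centred at a density point of $N$, and $A=B\setminus N$. Then the left-hand side equals $1$, while the right-hand side is arbitrarily small. This contradiction ends the proof. \hfill\qed

\appendix

\section{The semigroup of \cite{KMS}}
\label{app}

Let $d\ge3$, $\kappa>0$, and let $b$ be the drift of \cite{KMS}. It is bounded and locally Lipschitz on $\X:=\R^d\setminus\{0\}$. So the stochastic equation started at $x\in\X$ has a pathwise unique solution until it approaches the origin.

The function $f=|x|^{-1}$ satisfies $Lf\le0$ and $b\cdot\nabla f\le Cf$ on $\X$. Apply It\^o's formula to a smooth radially non-increasing minorant of $f$ that equals $f$ outside $B(0,\delta/2)$. It shows that the solution enters $B(0,\delta)$ by time $t$ with probability at most $e^{Ct}\delta/|x|$. Hence the solution is global, stays away from the origin on bounded time intervals, and is a Markov solution on $\X$.

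The semigroup in \cite{KMS} is the strong $L^2$ limit of the semigroups generated by $\eps\Delta+L+b_\eps\cdot\nabla$, where the $b_\eps$ are smooth and converge to $b$ locally uniformly on $\X$. These correspond to the stochastic equations with drift $b_\eps$ and an additional Brownian noise of size $\sqrt{2\eps}$. By Gronwall's inequality, their solutions converge a.s.\,to $X$. So the limit semigroup is $P_t$, and Corollary \ref{cor} contains \eqref{kms}.

\end{document}
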